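\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Low dimensional flow polytopes and the lattice $D_4$]{Quadratic triangulations of low dimensional flow polytopes via the lattice $D_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Domokos and Jo\'o showed that, apart from the Birkhoff polytope $B_3$, every flow polytope of dimension at most four has a quadratic triangulation, so its toric ideal has a square-free quadratic initial ideal. We give a short proof that needs no classification of graphs or of cells. Planar duality and Kuratowski's theorem reduce the problem to polytopes of $3\times3$ matrices. For these, an explicit monomial order coming from the root lattice $D_4$ leaves only one kind of triangle to be excluded.
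\end{abstract}

\maketitle

\section{Introduction}

This note concerns Gr\"obner bases of the toric ideal $\mathcal I_\nabla$ of a flow polytope $\nabla$, over an arbitrary field. The polytope $B_3$ of doubly stochastic $3\times3$ matrices shows that $\mathcal I_\nabla$ need not be generated by quadrics. Haase and Paffenholz \cite{HP} found square-free quadratic initial ideals for all $3\times 3$ transportation polytopes other than the multiples of $B_3$. Ohsugi and Hibi \cite{OH} obtained quadratic initial ideals for $nB_3$ with $n>1$, and square-free ones when $2$ or $3$ divides $n$. These results are contained in the main theorem of Domokos and Jo\'o. A triangulation is called \emph{quadratic} if it is regular and unimodular and all its minimal non-faces are pairs.

\begin{theorem}[{\cite[Theorem 6.4, Corollary 7.1]{DJ}}]\label{thm:main}
Let $\nabla$ be a flow polytope with $\dim\nabla\le4$.
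\begin{itemize}
\item[(i)] Unless $\nabla$ is equivalent to $B_3$, it has a quadratic triangulation, and some initial ideal of $\mathcal I_\nabla$ is generated by square-free quadratic monomials.
\item[(ii)] $B_3$ has a regular unimodular triangulation whose only minimal non-face is a triple, and every initial ideal of $\mathcal I_{B_3}$ is generated by one square-free cubic monomial.
\end{itemize}
\end{theorem}

The proof in \cite{DJ} cuts $\nabla$ into compressed cells and classifies them by means of a reduction theory for quivers. This involves $9$ weighted graphs in dimension three and $23$ in dimension four. The cells are triangulated one by one, and a separate induction deals with cells equivalent to $B_3$.

We put a single monomial order on the whole polytope, so there are no cells to list and no triangulations to glue. Section~\ref{sec:reduction} settles planar quivers and reduces everything else to $3\times3$ matrices. The lattice of these matrices carries a norm that makes it a copy of $D_4$. Section~\ref{sec:frames} shows that an order refining this norm works unless it selects three long vectors forming a triangle. In Section~\ref{sec:triangulations} we break the ties so that such a triangle forces $\nabla\cong B_3$. The outside results used are integrality of flow polytopes, planar duality, Kuratowski's theorem, and the correspondence between initial ideals and triangulations. Section~\ref{sec:general}, which is not needed for Theorem~\ref{thm:main}, recovers the degree bound of \cite{DJ} in arbitrary dimension. We do not reprove the classification and the Ehrhart polynomials given there.

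Several ingredients have earlier sources. The planar case is the known triangulation of alcoved polytopes (\cite{LP}, \cite[Theorem 3.3]{HPPS}). Planar duality was applied to flow polytopes in \cite{MMS}, and Kuratowski subdivisions in \cite{HO}. The idea of singling out two entries of one line, as in condition (A) below, is taken from \cite[Section 3]{HP}, and the quadratic relations behind Lemma~\ref{lem:choice} appear in \cite[Section 2]{HP}. The Delaunay tiling of $D_4$ by cross-polytopes is classical \cite{CS}; for the cographic system of $K_{3,3}$ as a subsystem of $D_4$ see \cite[Proposition 4]{DG}. Studying a height function through its lowest pairs is a standard device, recently used for computer searches by Corey and Payne \cite{CP}.

\section{Preliminaries on flows and monomial orders}

\subsection{Flow polytopes.}
Let $Q$ be a \emph{quiver} (a finite directed graph) with arrow set $Q_1$. For $x\in\mathbb R^{Q_1}$ let $\partial x$ record inflow minus outflow at each vertex; $x$ is a \emph{circulation} if $\partial x=0$. A \emph{flow polytope} is a non-empty set
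\[\nabla=\{x\in\mathbb R^{Q_1}\mid \partial x=\theta,\ \ell\le x\le u\}\]
with $\theta,\ell,u$ integral. Its vertices are integral, because $\partial$ is totally unimodular \cite[Chapter 13]{Sch}. We allow negative bounds, which only adds lattice translates to the polytopes of \cite{DJ}. Two lattice polytopes are \emph{equivalent} if one is mapped onto the other by an isomorphism of their affine spans that is bijective on lattice points.

\begin{lemma}\label{lem:idp}
Let $\nabla$ be a flow polytope.
\begin{itemize}
\item[(i)] Every lattice point $y$ of $k\nabla$ is a sum of $k$ lattice points of $\nabla$.
\item[(ii)] For $k=2$ the summands can be chosen to differ by at most $1$ in every coordinate.
\end{itemize}
\end{lemma}

\begin{proof}
For $k\ge2$ the set $\nabla\cap(y-(k-1)\nabla)$ contains $y/k$ and is a flow polytope. Subtract one of its vertices from $y$ and use induction. For (ii), apply (i) to $\{x\in\nabla\mid\lfloor y/2\rfloor\le x\le\lceil y/2\rceil\}$.
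\end{proof}

\subsection{Initial ideals.}\label{sec:initial}
Let $A$ be the set of lattice points of a lattice polytope $\nabla$. We identify monomials in the variables $t_x$ ($x\in A$) with multisets of points of $A$. A \emph{fibre} consists of all multisets with a given size and a given sum, and $\mathcal I_\nabla$ is spanned by the differences of monomials in a common fibre. Given a monomial order, the least member of each fibre is called \emph{standard}. The other monomials span the initial ideal. A \emph{clique} is a multiset all of whose pairs are standard. In particular, every standard multiset is a clique.

We say that $\nabla$ is \emph{quadratic} if some initial ideal of $\mathcal I_\nabla$ is generated by square-free quadratic monomials. The link with triangulations is the following result \cite[Theorem 8.3, Corollaries 8.4 and 8.9]{St}.
\begin{quote}
If $A$ affinely generates the lattice of the affine span of $\nabla$, then the minimal generators of a square-free initial ideal of $\mathcal I_\nabla$ are the minimal non-faces of a regular unimodular triangulation of $\nabla$.
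\end{quote}
Flow polytopes satisfy the hypothesis, by Lemma~\ref{lem:idp}(i) with $k$ large.

\subsection{Orders defined by a quadratic form.}
Let $L$ be the ambient lattice of $\nabla$. Fix a finite family $\Phi$ of linear forms, integral on $L$, such that $q=\sum_{\phi\in\Phi}\phi^2$ is positive definite. A \emph{$q$-order} is a monomial order that compares multisets $M$ first by size and then by $\sum_{x\in M}q(x)$. By the parallelogram law, a standard pair $\{x,y\}$ minimizes $q(x-y)$ in its fibre. In particular, $\{x,x\}$ is always standard.

\begin{definition}
A subset of $L$ is \emph{narrow} if every $\phi\in\Phi$ varies by at most $1$ on it. It is a \emph{Delaunay set} if it is the set of zeros in $L$ of a function $F$ such that $F-q$ is affine and $F\ge0$ on $L$.
\end{definition}

\begin{lemma}\label{lem:narrow}
\begin{itemize}
\item[(i)] If a fibre contains a narrow pair, then its standard pair for any $q$-order is narrow.
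\item[(ii)] A non-empty narrow set $N$ lies in the narrow Delaunay set
\[\{x\in L\mid \min\nolimits_N\phi\le\phi(x)\le\max\nolimits_N\phi\ \text{ for all }\phi\in\Phi\}.\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), note that the parity of $\phi(x-y)$ is constant on a fibre of pairs. For (ii), take $F=\sum_{\phi\in\Phi}(\phi-\min_N\phi)(\phi-\max_N\phi)$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Suppose that for some $q$-order every clique lies in a Delaunay set that is either affinely independent or of the form $\{m\pm v^0,\dots,m\pm v^3\}$ with $v^0,\dots,v^3$ linearly independent. Then $\nabla$ is quadratic.
\end{lemma}

\begin{proof}
Non-standard pairs are square-free, so it suffices to show that every clique $M$ equals the standard member $M'$ of its fibre. Let $Z\supseteq M$ be a Delaunay set as in the statement, defined by $F$. Then $\sum_{M'}F\le\sum_MF=0$, so the clique $M'$ also lies in $Z$. If $Z$ is affinely independent, this gives $M=M'$.

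In the other case, the four pairs $m\pm v^i$ have the same sum, so we may assume that none with $i\ge1$ is standard. Let $\alpha_i,\beta_i$ be the multiplicities of $m+v^i$, $m-v^i$ in a clique contained in $Z$. The size and the sum of the clique determine all the differences $\alpha_i-\beta_i$. For $i\ge1$ they determine $\alpha_i$ and $\beta_i$, since $\alpha_i\beta_i=0$. The size then determines $\alpha_0+\beta_0$. Hence $M=M'$ again.
\end{proof}

\section{Reduction to $3\times3$ matrices}\label{sec:reduction}

\begin{proposition}\label{prop:planar}
Every flow polytope $\nabla$ of a planar quiver is quadratic.
\end{proposition}

\begin{proof}
After a lattice translation, $\nabla$ consists of circulations. Draw the quiver in the plane, with regions $R_0,\dots,R_d$. Given $p\in\mathbb R^d$, put $p_0=0$ and assign the value $p_i-p_j$ to an arrow with $R_i$ on its left and $R_j$ on its right. By planar duality this identifies $\mathbb R^d$ with the circulations and $\mathbb Z^d$ with the integral ones. So we may regard $\nabla$ as a polytope in $\mathbb R^d$ defined by integral bounds on forms in $\Phi=\{p_i-p_j\mid 0\le i<j\le d\}$. Take any $q$-order.

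Let $m$ be the midpoint of two lattice points of $\nabla$. The pair $\{\lfloor m\rfloor,\lceil m\rceil\}$ is narrow and has sum $2m$. Each $\phi\in\Phi$ therefore takes the values $\lfloor\phi(m)\rfloor$ and $\lceil\phi(m)\rceil$ on it, so the pair lies in $\nabla$. By Lemma~\ref{lem:narrow}, every clique lies in a narrow Delaunay set.

Two points of a narrow set differ, up to sign, by a $0/1$ vector. Such a set is thus a chain in the coordinatewise order whose consecutive differences have disjoint supports. It is affinely independent, and Lemma~\ref{lem:criterion} applies.
\end{proof}

A \emph{line} of a matrix is a row or a column. Let $V$ be the $4$-dimensional space of real $3\times3$ matrices with all line sums zero, and let $L$ be its lattice of integral matrices. Then $V$ is the space of circulations of $K_{3,3}$, oriented from one colour class to the other.

\begin{proposition}\label{prop:reduction}
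A flow polytope of dimension at most $4$ is equivalent either to a flow polytope of a planar quiver, or to a polytope $\nabla=\{x\in V\mid\ell\le x\le u\}$ with $\ell$ integral that satisfies one of the following.
\begin{itemize}
\item[(A)] $u$ is integral, and some line has two positions $e\neq f$ such that no $x\in\nabla$ has $(x_e,x_f)=(\ell_e,\ell_f)$ or $(x_e,x_f)=(u_e,u_f)$.
\item[(B)] All entries of $u$ are $+\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Translate a vertex of the polytope to $0$, and delete the arrows on which all its points vanish. On each remaining arrow, replace the bounds by the minimum and maximum actually attained. A relative interior point now satisfies all bounds strictly, so the circulations of the quiver $Q$ form a space of dimension at most $4$.

Suppose that $Q$ is not planar. By Kuratowski's theorem it contains a subdivision $H$ of $K_5$ or $K_{3,3}$, whose circulation space has dimension $6$ or $4$, respectively. So $H$ subdivides $K_{3,3}$ and supports every circulation of $Q$. Recording the flow along the nine paths of $H$ turns the polytope into $\nabla=\{x\in V\mid\ell\le x\le u\}$, where all bounds are integral and attained.

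Assume that (A) fails, and let $e,f,h$ be the positions of a line, in any order. Then some $y\in\nabla$ has $(y_e,y_f)$ equal to $(\ell_e,\ell_f)$ or to $(u_e,u_f)$. In the first case
\[y_h-x_h=(x_e-\ell_e)+(x_f-\ell_f)\ge x_e-\ell_e\ge0\qquad\text{for all }x\in\nabla.\]
Since the bounds are attained, $y_h=u_h$ and $u_h-\ell_h\ge u_e-\ell_e$. The second case gives $y_h=\ell_h$ and the same inequality. Hence all entries of $u-\ell$ equal one number $n$, and $y-\ell$ reads $(0,0,n)$ or $(n,n,0)$ on our line.

Thus $\nabla-\ell$ consists of the matrices with entries in $[0,n]$ and prescribed line sums, each $n$ or $2n$. The sum $2n$ occurs in the same number $r$ of rows as of columns. Passing to $-\nabla$ replaces $r$ by $3-r$, so assume $r\le1$. If $r=0$, the upper bounds are redundant, and dropping them gives (B).

If $r=1$, use the four entries outside the two lines of sum $2n$ as lattice coordinates. The entry common to these lines is the sum $s$ of the coordinates, and each remaining entry is $n$ minus a sum of two coordinates. So the bounds say exactly that the coordinates are non-negative and $s\le n$. This is a flow polytope of five parallel arrows, which form a planar quiver.
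\end{proof}

\section{Three orthonormal bases}\label{sec:frames}

In this section and the next, $\nabla\subset V$ satisfies (A) or (B).

Let $E_1,E_2,E_3$ be the even and $O_1,O_2,O_3$ the odd permutation matrices. Each triple partitions the nine positions, and $E_i$ and $O_j$ share exactly one position. \emph{From now on we call this position $ij$, and $x_{ij}$ denotes the entry of $x$ there.} The index $j$ is read modulo $3$. Two positions in one line differ in both indices, so in case (A) we can choose the numbering so that $e=11$ and $f=22$.

Every $x\in V$ can be written uniquely as
\[x=\sum_i a_iE_i+\sum_j b_jO_j\qquad\text{with}\qquad\sum_i a_i=\sum_j b_j=0.\]
Indeed, the entries $x_{ij}=a_i+b_j$ determine such $a$ and $b$, and $\dim V=4$. Put
\[x_{0j}=x_{1,j+1}-x_{1,j-1}=b_{j+1}-b_{j-1},\]
and let $\Phi$ consist of the twelve forms $x_{ij}$ with $0\le i\le3$, $1\le j\le3$. For each $j$,
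\[\sum_{i=0}^3x_{ij}^2=\sum_i a_i^2+3b_j^2+(b_{j+1}-b_{j-1})^2=\sum_i a_i^2+2\sum_k b_k^2 .\]
This does not depend on $j$. We denote it by $|x|^2$, so that $q(x)=3|x|^2$. For each $j$, the forms $x_{0j},\dots,x_{3j}$ are the coordinates in an orthonormal basis, namely
\[v^{0j}=\tfrac12(O_{j+1}-O_{j-1}),\qquad v^{ij}=E_i-\tfrac12(O_{j+1}+O_{j-1})\quad(i=1,2,3).\]
This is seen from the entries of these matrices, where $i,k\in\{1,2,3\}$:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
\text{position}& kj & k,j+1 & k,j-1\\ \hline
v^{0j}&0&\frac12&-\frac12\\
v^{ij}&\delta_{ik}&\delta_{ik}-\frac12&\delta_{ik}-\frac12
\end{array}
\end{equation}
The table also shows that $v^{ij}\notin L$ and $v^{ij}\pm v^{kj}\in L$ for all $0\le i,k\le3$.

\begin{definition}
A pair $\{x,y\}\subset L$ is \emph{long}, of \emph{type} $i$ and \emph{class} $j$, if $x-y=\pm2v^{ij}$. Given a $q$-order, a \emph{long triangle} is a clique of three points whose three pairs are long.
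\end{definition}

\begin{lemma}\label{lem:pairs}
Distinct points $x,y$ of a narrow set satisfy $|x-y|^2=2$. For any $q$-order, every standard pair is narrow or long.
\end{lemma}

\begin{proof}
Let $0\ne w\in L$ have entries in $\{0,\pm1\}$. Its positive and negative parts are partial permutation matrices on the same rows and columns, so $w$ is a difference of two permutation matrices. Now $|E_i-E_k|^2=|E_i-O_j|^2=2$ for $i\ne k$, while $O_{j+1}-O_{j-1}=2v^{0j}$ has squared norm $4$ and is not the difference of a narrow pair. This proves the first claim.

By Lemma~\ref{lem:idp}(ii), it also shows that $|x-y|^2\le4$ for a standard pair $\{x,y\}$. If the pair is not narrow, then $x-y$ has a coordinate of absolute value at least $2$ in one of the three orthonormal bases. Hence $x-y=\pm2v^{ij}$ for some $i,j$.
\end{proof}

\begin{proposition}\label{prop:triangle}
If some $q$-order has no long triangle, then $\nabla$ is quadratic.
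\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:criterion}. A narrow clique lies in a narrow Delaunay set. The points of that set are equidistant by Lemma~\ref{lem:pairs}, hence affinely independent.

Any other clique contains a long pair $x=m+v^{ij}$, $y=m-v^{ij}$. The point $m$ is not in $L$, but it has integral coordinates in the $j$th basis. So $|z-m|^2\ge1$ for all $z\in L$, with equality exactly on
\[Z=\{m\pm v^{0j},\dots,m\pm v^{3j}\}.\]
Thus $Z$ is a Delaunay set. Let $z\ne x,y$ belong to the clique. The numbers $|z-x|^2$ and $|z-y|^2$ lie in $\{2,4\}$ and differ by $4\langle z-m,v^{ij}\rangle\in4\mathbb Z$, so they are equal. As there is no long triangle, both are $2$. The parallelogram law gives $|z-m|^2=1$, so the clique lies in $Z$.
\end{proof}

\section{Quadratic triangulations}\label{sec:triangulations}

It remains to choose among the four diagonals $m\pm v^{ij}$ of each set $Z$. Let $S=\{11,22\}$ in case (A), and let $S$ consist of all nine positions in case (B). Define
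\[g(x)=\sum_{i,j=1}^3\gamma_{ij}x_{ij}^2,\qquad
\gamma_{ij}=\begin{cases}-i&\text{if }ij\in S,\\ \phantom{-}1&\text{if }ij\notin S,\end{cases}\]
and put $\gamma_{0j}=0$. We use the $q$-order that breaks ties first by $\sum_{x\in M}g(x)$ and then lexicographically.

\begin{lemma}\label{lem:choice}
Let $m\pm v^{ij}$ be a standard long pair. Then
\begin{itemize}
\item[(i)] $i=0$ or $ij\in S$;
\item[(ii)] $m_{kj}\in\{\ell_{kj},u_{kj}\}$ whenever $k>i$ and $kj\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
The four pairs $m\pm v^{kj}$ have the same sum of $q$-values. By \eqref{eq:table}, their sums of $g$-values are $2g(m)+2g(v^{kj})=2\gamma_{kj}+c$, with $c$ independent of $k$. So $\gamma_{ij}\le\gamma_{kj}$ whenever the pair $m\pm v^{kj}$ lies in $\nabla$.

At a position whose second index is not $j$, all four pairs have the same two entries. At the other three positions, $m\pm v^{kj}$ agrees with $m\in\nabla$, except that for $k\ge1$ the integer $m_{kj}$ changes by $\pm1$. So the pair lies in $\nabla$ if $k=0$, and also if $k\ge 1$ and $\ell_{kj}<m_{kj}<u_{kj}$. The first fact gives $\gamma_{ij}\le0$, hence (i) and $\gamma_{ij}=-i$. The second then gives (ii).
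\end{proof}

\begin{proposition}\label{prop:birkhoff}
If this order has a long triangle, then $\nabla=\ell+B_3$.
\end{proposition}

\begin{proof}
The triangle is equilateral, so no two sides are parallel or orthogonal, and the sides have different classes. Name the vertices $z^1,z^2,z^3$ so that the side opposite $z^j$ has class $j$. Let $i_j$ be the type of this side and $m^j$ its midpoint, and write
$w^j=\frac12(z^{j+1}-z^{j-1})=\sigma_jv^{i_jj}$ with $\sigma_j=\pm1$. Then
\begin{equation}\label{eq:triangle}
w^1+w^2+w^3=0,\qquad z^j-m^j=w^{j-1}-w^{j+1}.
\end{equation}
Apply the projection $x\mapsto(a_1,a_2,a_3)$ to the first equation. It kills $v^{0j}$, and it sends $v^{1j},v^{2j},v^{3j}$ to three vectors, independent of $j$, of equal length and at mutual angles of $120^\circ$. So, up to order, the types are
\begin{enumerate}
\item[(a)] $0,i,i$ with $i\neq0$, the two sides of type $i$ having opposite signs; or
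\item[(b)] $1,2,3$, all signs being equal; or
\item[(c)] $0,0,0$.
\end{enumerate}

We first exclude (a) and (b). In case (A), Lemma~\ref{lem:choice}(i) gives $i_1\in\{0,1\}$, $i_2\in\{0,2\}$ and $i_3=0$, which rules out both. In case (B), choose $j$ with $i_j$ least. By \eqref{eq:table} and \eqref{eq:triangle}, the entries of $z^j-m^j$ at the positions $1j,2j,3j$ form the vector $\pm(2\delta_{ik}-1)_{k=1,2,3}$ in (a), and $\pm(0,1,-1)$ in (b). Either way the entry at $kj$ is negative for some $k>i_j$. Then $\ell_{kj}\le z^j_{kj}<m^j_{kj}<u_{kj}=\infty$, contrary to Lemma~\ref{lem:choice}(ii).

So (c) holds. The relation $\sum_j\sigma_j(O_{j+1}-O_{j-1})=0$ forces all $\sigma_j$ to equal one sign $\sigma$. Hence there is a matrix $C$ with
\[z^j=C+\sigma O_j\qquad(j=1,2,3).\]
At position $kj$, the point $m^j$ has entry $C_{kj}$ and the point $z^j\in\nabla$ has entry $C_{kj}+\sigma$. By Lemma~\ref{lem:choice}(ii), $C$ agrees on $S$ with $\ell$ if $\sigma=1$, and with $u$ if $\sigma=-1$. This is impossible in case (A), because $z^3\in\nabla$ agrees with $C$ at $11$ and $22$. In case (B) it means that $\sigma=1$ and $C=\ell$. Then $\ell=z^1-O_1$ has all line sums $-1$, so $\nabla-\ell=B_3$.
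\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By Propositions~\ref{prop:planar} and~\ref{prop:reduction}, either $\nabla$ is quadratic or we may assume (A) or (B). In the latter case there is no long triangle by Proposition~\ref{prop:birkhoff}, so $\nabla$ is quadratic by Proposition~\ref{prop:triangle}. The result quoted in Section~\ref{sec:initial} supplies the quadratic triangulation.

(ii) The lattice points of $B_3$ are the six permutation matrices, and every linear relation among them is a multiple of $\sum_i E_i=\sum_j O_j$. So $\mathcal I_{B_3}$ is generated by $t_{E_1}t_{E_2}t_{E_3}-t_{O_1}t_{O_2}t_{O_3}$, and each initial ideal is generated by one of these two monomials. Section~\ref{sec:initial} again supplies the triangulation.
\end{proof}

\section{Toric ideals in arbitrary dimension}\label{sec:general}

The same preliminaries give the general bound of \cite[Proposition 7.4]{DJ}. The proof adapts the usual reverse lexicographic argument for compressed polytopes (compare \cite[Theorem 14.8]{St} and \cite{OHc}).

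\begin{proposition}
If $\nabla$ is a flow polytope of dimension $d$, then some initial ideal of $\mathcal I_\nabla$ is generated by square-free monomials of degree at most $\max\{d,2\}$.
\end{proposition}

\begin{proof}
Let $\Phi$ consist of the coordinates $x(a)$, $a\in Q_1$, and take the $q$-order with reverse lexicographic tie-breaking. Let $M$ be a minimal non-standard multiset. If $|M|=2$, it is square-free. Otherwise it is a clique, hence narrow by Lemmas~\ref{lem:idp}(ii) and~\ref{lem:narrow}(i). Let $\nabla'\subseteq\nabla$ be the flow polytope whose bounds are the coordinatewise minimum and maximum of $M$. By Lemma~\ref{lem:narrow}(ii), $q$ agrees with an affine function on the lattice points of $\nabla'$, and $\nabla'$ contains the standard member $M'$ of the fibre of $M$. By minimality, $M$ and $M'$ are disjoint. So the smallest variable $t_z$ occurring in either of them occurs only in $M'$.

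For every arrow $a$, some $x\in M$ has $x(a)=z(a)$. Let $N\subseteq M$ be minimal with this property. Then $\sum_{x\in N}x-z\in(|N|-1)\nabla'$. By Lemma~\ref{lem:idp}(i), the fibre of $N$ has a member that lies in $\nabla'$ and contains $z$. Hence $N$ is not standard, and $N=M$.

It follows that $M$ has no repeated points, and that each $y\in M$ is the only point of $M$ agreeing with $z$ on some arrow $a_y$. Up to the signs of its columns, the matrix $\bigl(x(a_y)-z(a_y)\bigr)_{x,y\in M}$ has zeros on the diagonal and ones elsewhere, so it is invertible. The vectors $x-z$ ($x\in M$) are therefore linearly independent, and $|M|\le d$.
\end{proof}

\end{document}
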